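\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\lbf}{\mathcal{L}_{\mathbf{f}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pn}{\mathcal{P}(\mathbb{N})}
\newcommand{\SB}{\mathbf{\Sigma}}
\newcommand{\PB}{\mathbf{\Pi}}
\newcommand{\cs}{2^{\mathbb{N}}}
\newcommand{\ct}{2^{<\mathbb{N}}}
\newcommand{\bt}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Convergent subsequences in Rosenthal compacta]{Borel sets of convergent
subsequences in separable Rosenthal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a dense sequence $\ff=(f_n)_n$ in a Rosenthal compact $\kk$, let $\lbf$ be the
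set of its pointwise convergent subsequences. P. Dodos gave a necessary condition
and a sufficient condition for $\lbf$ to be Borel. We show that $\lbf$ is Borel if
and only if $\kk$ is first countable and equality of members of $\kk$ is Borel in
the codes. This does not depend on $\ff$, and for compacta on a $\sigma$-compact
space it amounts to first countability alone. Under analytic determinacy, $\lbf$
is Borel if and only if $\kk$ contains none of six explicit compacta. The list
cannot be shortened, and this statement is in fact equivalent to analytic
determinacy.
\end{abstract}

\maketitle

\section{Introduction}

A Rosenthal compact on a Polish space $X$ is a pointwise compact set $\kk$ of
real-valued Baire-1 functions on $X$. Its topology is governed by sequences:
$\kk$ is sequentially compact by a theorem of H. P. Rosenthal \cite{Ro}, and
Fr\'echet by a theorem of J. Bourgain, D. H. Fremlin and M. Talagrand \cite{BFT}.
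For a sequence $\ff=(f_n)_n$ in $\kk$ one is thus led to the co-analytic set
\[ \lbf=\{L\in[\nn]: (f_n)_{n\in L}\text{ is pointwise convergent}\}. \]
We write $f_L$ for the limit along $L\in\lbf$. P. Dodos \cite{Do} deduced from a
theorem of G. Debs \cite{De1} that $\lbf$ has a Borel subset which is cofinal,
that is, every $L\in[\nn]$ contains one of its members. When $\ff$ is dense, such
a set is called a set of codes of $\kk$.

The question of when $\lbf$ itself is Borel, for $\ff$ dense, is the subject of
\cite[Theorem B]{Do}. Building on work of A. Krawczyk \cite{Kr}, Dodos proved that
$\lbf$ is $\PB^1_1$-complete if $\kk$ is not first countable. He also proved that
$\lbf$ is Borel if $\kk$ is pre-metric of degree exactly two, and he found first
countable compacta for which $\lbf$ is not Borel. Our first result is a condition
which is both necessary and sufficient. Call $(g_y)_{y\in Y}$ a \textit{Borel
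family} in $\kk$ if $Y$ is a standard Borel space, $g_y\in\kk$ for all $y$, and
$(y,x)\mapsto g_y(x)$ is Borel.
\medskip

\noindent\textbf{Theorem A.} \textit{For a separable Rosenthal compact $\kk$ the
following are equivalent.
\begin{enumerate}
\item[(1)] $\lbf$ is Borel for some dense sequence $\ff$ in $\kk$.
\item[(2)] $\lbf$ is Borel for every sequence $\ff$ in $\kk$.
\item[(3)] $\kk$ is first countable and, for some dense sequence $\ff$ and some
Borel cofinal $C\subseteq\lbf$, the relation $f_c=f_d$ is Borel in $C\times C$.
\item[(4)] $\kk$ is first countable and $\{y:g_y=h_y\}$ is Borel for all Borel
families $(g_y)_{y\in Y}$ and $(h_y)_{y\in Y}$ in $\kk$.
\end{enumerate}}
\medskip

On a $\sigma$-compact space the condition on equality is automatic. So the first
part of Dodos' theorem has a full converse there. This applies, for instance, to
the Helly space.
\medskip

\noindent\textbf{Corollary B.} \textit{Let $\ff$ be a dense sequence in a
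Rosenthal compact $\kk$ on a $\sigma$-compact Polish space. Then $\lbf$ is Borel
if $\kk$ is first countable, and it is $\PB^1_1$-complete otherwise.}
\medskip

For general $X$ one would still like a purely topological criterion. Such criteria
are known for other properties, in the form of finite lists of critical
subspaces. They originate in the work of S. Todor\v{c}evi\'c \cite{To} and were
developed by S. A. Argyros, Dodos and V. Kanellopoulos \cite{ADK} and by
A. Avil\'es and Todor\v{c}evi\'c \cite{AT}. In particular, let
$\kk_0=\hat A(\cs)$ be the pointwise closure of the characteristic functions of
the sets $\{z\in\cs:s\sqsubset z\}$, $s\in\ct$. This space is scattered and not
first countable, and it embeds into every separable Rosenthal compact which is not
first countable \cite[Introduction, Theorem 3(d)]{ADK}.

In \S5 we attach to each analytic $A\subseteq\cs$ five first countable separable
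Rosenthal compacta $\kk_1(A),\dots,\kk_5(A)$. Each has at most four points over
every $z\in\cs$, and two specified ones coincide exactly when $z\notin A$. The
first is essentially the space $S(A)$ of \cite[Example 1]{Do}.
\medskip

\noindent\textbf{Theorem C.} \textit{Fix a $\SB^1_1$-complete set $A\subseteq\cs$.
The following are equivalent.
\begin{enumerate}
\item[(1)] All analytic games are determined.
\item[(2)] For every dense sequence $\ff$ in a Rosenthal compact $\kk$, the set
$\lbf$ is Borel if and only if $\kk$ contains no homeomorphic copy of any of
$\kk_0,\kk_1(A),\dots,\kk_5(A)$.
\item[(3)] For every dense sequence $\ff$ in a Rosenthal compact, $\lbf$ is either
Borel or $\PB^1_1$-complete.
\end{enumerate}
Moreover, in ZFC, none of the six spaces embeds into another one.}
\medskip

The main implication is (1)$\Rightarrow$(2). The Ramsey theorems used in
\cite{ADK,AT} produce a Cantor set on which a family of functions is canonical,
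but a given analytic set may well be Borel on that Cantor set. We overcome this by
choosing the Cantor set in a Borel way from a parameter, and then diagonalizing.

One might hope to dispense with determinacy by letting $A$ range over all
non-Borel analytic sets. This is not possible either.
\medskip

\noindent\textbf{Proposition D.} \textit{If $V=L$, then there is a first countable
separable Rosenthal compact which fails the conditions of Theorem A and contains
no copy of $\kk_i(A)$, for any $i\in\{1,\dots,5\}$ and any non-Borel analytic $A$.}

\section{Preliminaries}

We follow \cite{Ke}. The space of infinite subsets of $\nn$ is $[\nn]$, and $L_j$
is the $j$-th element of $L\in[\nn]$. We write $L\subseteq^*N$ if $L\setminus N$
is finite. For a finite sequence $t$, the basic open set of its infinite
extensions is $V_t$. The set $2^{\leq\nn}=\ct\cup\cs$ carries its usual compact
metrizable topology. For $u,v\in2^{\leq\nn}$ we write $u<v$ if $t0\sqsubseteq u$
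and $t1\sqsubseteq v$ for some $t$, and we then say that $u,v$ \textit{split at
level} $|t|$.

For Borel families we put $[g=h]=\{y:g_y=h_y\}$. This set is $\PB^1_1$. A
$G_\delta$ point $p$ of $\kk$ is determined in $\kk$ by countably many of its
values, so $[g=p]$ is Borel. A continuous map from $\kk$ into a metrizable space
depends on countably many coordinates.
\medskip

\noindent\textbf{Complete sets.} As in \cite{Do}, completeness refers to Borel
reductions. By a theorem of A. S. Kechris \cite{Ke2}, if $B$ is a
$\PB^1_1$-complete subset of a Polish space, then every $\PB^1_1$ subset of $\cs$
is a continuous preimage of $B$. Analytic determinacy holds if and only if every
non-Borel $\PB^1_1$ set is complete; see \cite[26.4]{Ke} for one direction, and
L. Harrington \cite{Ha} for the other.
\medskip

\noindent\textbf{Sections.} We use freely that category quantifiers preserve
Borel sets \cite[16.1]{Ke}, and that a Borel set with $K_\sigma$ sections has
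Borel projection (the Arsenin--Kunugui theorem \cite[18.18]{Ke}). We also need the
following theorem of J. P. Burgess and G. Hillard \cite[35.43]{Ke}.

\begin{thm}\label{bh}
Let $Y$ be standard Borel, $W$ compact metrizable, and $\mathcal F$ a non-empty
$\PB^1_1$ family of closed subsets of $W$ which contains all closed subsets of its
members. Let $E\subseteq Y\times W$ be analytic, and suppose that each $E_y$ is
covered by countably many members of $\mathcal F$. Then $E$ is covered by
countably many Borel sets all of whose sections belong to $\mathcal F$.
\end{thm}

\section{Borel selections of convergent filters}

Let $\ff$ be a sequence in a Rosenthal compact $\kk$. For $p\in\kk$ let $\NN(p)$
consist of all $N\subseteq\nn$ such that $\{n:f_n\in U\}\subseteq^*N$ for some
neighborhood $U$ of $p$. This is a (possibly improper) filter, and it is countably
generated if $\kk$ is first countable. A basic neighborhood is given by finitely
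many points of $X$ and a rational number. Hence $\{(y,N):N\in\NN(g_y)\}$ is
analytic for every Borel family $(g_y)$.

\begin{lem}\label{int}
Let $Y$ be standard Borel and $\NN\subseteq\GG\subseteq Y\times\pn$, with $\NN$
analytic and $\GG$ co-analytic. Suppose that each $\NN_y$ is a countably generated
filter and each $\GG_y$ is closed under supersets. Then there are Borel maps
$N_k:Y\to\pn$, $k\in\nn$, such that $N_k(y)\in\GG_y$ and every member of $\NN_y$
contains some $N_k(y)$.
\end{lem}

\begin{proof}
View $Y$ as a Borel subset of $\cs$ and let $W=\cs\times\pn$. Let $\mathcal F$
consist of $\varnothing$ and of the sets $\{y\}\times F$, where $y\in Y$,
$F\subseteq\pn$ is non-empty and compact, and $\bigcap F\in\GG_y$. This family is
$\PB^1_1$ and contains the closed subsets of its members. The section at $y$ of
the analytic set $\{(y,(y,N)):N\in\NN_y\}$ is covered by the sets
$\{y\}\times\{N:N\supseteq M\}\in\mathcal F$, with $M$ in a countable base of
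$\NN_y$. Let $(E_k)_k$ be the Borel cover given by Theorem \ref{bh}, and put
\[ N_k(y)=\bigcap\{N:(y,(y,N))\in E_k\}, \]
the empty intersection being $\nn$. The maps $N_k$ are Borel because $E_k$ has
compact sections, and they are as required.
\end{proof}

The next lemma is a special case of the Borel extraction theorem of Debs
\cite{De2}. In the first countable case it has a short proof.

\begin{lem}\label{ext}
Let $\kk$ be first countable and let $(g_y)_{y\in Y}$ be a Borel family of cluster
points of $\ff$. Then there is a Borel map $c:Y\to[\nn]$ such that $c(y)\in\lbf$
and $f_{c(y)}=g_y$.
\end{lem}

\begin{proof}
Let $\NN_y=\NN(g_y)$. Consider the following property of a set
$\HH\subseteq Y\times\pn$: for all $y$, any finitely many members of $\HH_y$ have
infinite intersection. It is $\PB^1_1$ on $\SB^1_1$ and it holds for $\NN$. By the
first reflection theorem \cite[35.10]{Ke} it holds for a Borel $\HH\supseteq\NN$.
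Apply Lemma \ref{int} with
$\GG_y=\{N:\text{all supersets of $N$ are in }\HH_y\}$. Let $c(y)_k$ be the least
element of $N_0(y)\cap\dots\cap N_k(y)$ above the elements already chosen.
\end{proof}

A \textit{coideal} is a non-empty family of infinite subsets of $\nn$, closed under
supersets, which contains $M$ or $N$ whenever it contains $M\cup N$. The following
is a Borel form of R. Pol's theorem that separable Rosenthal compacta are
bisequential (see \cite[\S2]{AT}). It is in the spirit of \cite{De1}, and the
ordinal in the proof is a variant of Bourgain's $\ell_1$-index \cite{Bo}.

\begin{lem}\label{bis}
Let $\HH\subseteq Y\times\pn$ be a Borel set whose sections are coideals. Then
there are Borel maps $N_k:Y\to\pn$ such that, for each $y$, the sets $N_k(y)$
decrease, belong to $\HH_y$, and converge to a point $p\in\kk$, in the sense that
each neighborhood of $p$ contains $\{f_n:n\in N_k(y)\}$ for some $k$.
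\end{lem}

\begin{proof}
Refining the topology of $X$ and composing with a continuous surjection, we may
assume that $X=\nn^\nn$ and that each $f_n$ is continuous. Fix rationals $a<b$. It
is enough to find decreasing sets $N_k(y)\in\HH_y$, Borel in $y$, such that
\begin{equation}\label{ab}
\forall x\ \exists k\ \big[(\forall n\in N_k(y)\ f_n(x)\geq a)\ \vee\
(\forall n\in N_k(y)\ f_n(x)\leq b)\big].
\end{equation}
Indeed, we can then replace $\HH_y$ by the coideal
$\{N:\forall k\ N\cap N_k(y)\in\HH_y\}$ and treat the next pair of rationals. The
finite intersections of all the sets so obtained lie in $\HH_y$, and $\ff$
converges pointwise along the filter which they generate.

A \textit{scheme} consists of integers $n_0<\dots<n_{k-1}$ and nodes $t_s\in\bt$
($s\in2^{\leq k}$) such that, for $|s|<k$, the nodes $t_{s0},t_{s1}$ properly
extend $t_s$, $f_{n_{|s|}}<a$ on $V_{t_{s0}}$, and $f_{n_{|s|}}>b$ on $V_{t_{s1}}$.
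An infinite chain of schemes under extension would give a subsequence of $\ff$
with no convergent subsequence. So the countable set of schemes is well-founded.
Fix $\rho<\omega_1$ greater than the rank of every scheme.

Given $y$, we successively \textit{accept} subsets of $\nn$, keeping all finite
intersections of accepted sets in $\HH_y$. To \textit{decide} $N$ means to accept
$N$ if this is possible, and otherwise to accept $\nn\setminus N$, which is then
possible. Let $T_0=\bt$ and take intersections at limit stages. Given $T_\xi$,
$\xi<\rho$, decide in a fixed order all the sets
\begin{align*}
P_\xi(t)&=\{n:\exists t'\in T_\xi\ (t\sqsubset t'\text{ and }f_n<a\text{ on }V_{t'})\},\\
P'_\xi(t)&=\{n:\exists t'\in T_\xi\ (t\sqsubset t'\text{ and }f_n>b\text{ on }V_{t'})\}
\qquad(t\in\bt).
\end{align*}
Let $T_{\xi+1}$ be the set of $t\in T_\xi$ for which both sets were accepted. The
recursion has a fixed countable length and each decision is Borel, so all these
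objects are Borel functions of $y$.

By induction, a scheme whose terminal nodes lie in $T_\xi$ has rank at least $\xi$.
For the successor step, extend the scheme using a large $n$ which belongs to
$P_\xi(t)\cap P'_\xi(t)$ for all terminal nodes $t$. Hence $T_\rho=\varnothing$.
Given $x$, there is therefore a largest $\xi$ such that all initial segments of $x$
lie in $T_\xi$. Pick $t\sqsubset x$ outside $T_{\xi+1}$. By continuity,
$\{n:f_n(x)<a\}\subseteq P_\xi(t)$ and $\{n:f_n(x)>b\}\subseteq P'_\xi(t)$, and the
complement of $P_\xi(t)$ or of $P'_\xi(t)$ was accepted. Enumerating the accepted
sets in type $\omega$ and taking finite intersections, we obtain \eqref{ab}.
\end{proof}

Take $\HH_L=\{N:N\cap L\text{ is infinite}\}$ and diagonalize. This gives a Borel
map $\sigma:[\nn]\to[\nn]$ with $\sigma(L)\subseteq L$ and $\sigma(L)\in\lbf$, which
is the consequence of Debs' theorem used in \cite[\S3]{Do}.

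\section{A characterization result}

\begin{proof}[Proof of Theorem A]
Clearly (2) implies (1). If (1) holds, then $\kk$ is first countable by
\cite[Theorem B(1)]{Do}. For $c,d\in\lbf$ we have $f_c=f_d$ if and only if
$c\cup d\in\lbf$, so (3) holds with $C=\lbf$.

(3)$\Rightarrow$(4). The sets $[g=f_n]$ and $[h=f_n]$ are Borel, and $[g=h]$ is
Borel on their union. After removing this union we may assume that all $g_y,h_y$
are cluster points of $\ff$. Lemma \ref{ext} gives Borel maps $c,d$ with
$g_y=f_{c(y)}$ and $h_y=f_{d(y)}$. Since $C$ is cofinal,
\[ g_y=h_y\Leftrightarrow\exists c',d'\in C\ \big(c'\subseteq c(y)\ \wedge\
d'\subseteq d(y)\ \wedge\ f_{c'}=f_{d'}\big). \]
So the co-analytic set $[g=h]$ is analytic, and hence Borel.

(4)$\Rightarrow$(2). Let $\ff$ be any sequence in $\kk$ and consider the Borel
family $p_L=f_{\sigma(L)}$, $L\in[\nn]$. Define
\[ N\in\GG_L\Leftrightarrow\forall M\in[\nn]\ \big(p_M=p_L\Rightarrow
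\sigma(M)\subseteq^*N\big). \]
By (4) the set $\GG$ is co-analytic, and clearly $\NN(p_L)\subseteq\GG_L$. Let
$N_k(L)$ be given by Lemma \ref{int}. It suffices to check that
\[ L\in\lbf\Leftrightarrow\forall k\ L\subseteq^*N_k(L). \]
If the right side holds, then $(f_n)_{n\in L}$ converges to $p_L$. Conversely,
suppose that $L\in\lbf$ and that $M=L\setminus N_k(L)$ is infinite. Then $p_M=p_L$
while $\sigma(M)$ is disjoint from $N_k(L)$. This contradicts $N_k(L)\in\GG_L$.
\end{proof}

\begin{proof}[Proof of Corollary B]
For Borel families $g,h$, the Borel set $\{(y,x):g_y(x)\neq h_y(x)\}$ has
$F_\sigma$, hence $K_\sigma$, sections. So its projection is Borel. Now apply
Theorem A if $\kk$ is first countable, and \cite[Theorem B(1)]{Do} if it is not.
\end{proof}

Similar uses of compactness appear in \cite[\S5]{Do} and
\cite[Proposition 27]{ADK}.

\begin{rem}
Theorem A contains \cite[Theorem B(2)]{Do}. More generally, let $\pi$ be a
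continuous map with finite fibers from $\kk$ onto a metrizable space, and suppose
that $m\mapsto|\pi^{-1}(m)|$ is Borel. Then $\kk$ is first countable. Moreover,
$g_y=h_y$ if and only if $\pi(g_y)=\pi(h_y)=m$, say, and $g_y,h_y$ agree on some
finite subset of $X$ on which the members of $\pi^{-1}(m)$ have $|\pi^{-1}(m)|$
different restrictions. Quantifying over codes, we see that this condition is
analytic. So (4) holds.
\end{rem}

\section{The critical compacta}

Let $\Omega=(\ct\times\{0,1\})\cup(\cs\times\{-,+,0,1\})$. We write $u^e$ for
$(u,e)$ and put $\pr(u^e)=u$. A \textit{fiber} is a fiber of $\pr$. Each $z\in\cs$
partitions $\Omega$ into the four sets
\begin{gather*}
\Omega(z^-)=\{z^-\}\cup\{u^e:u<z\},\qquad\Omega(z^+)=\{z^+\}\cup\{u^e:z<u\},\\
\Omega(z^0)=\{u^0:u\sqsubseteq z\},\qquad\Omega(z^1)=\{u^1:u\sqsubseteq z\}.
\end{gather*}
Give $\Omega$ the weakest topology in which these sets, the sets
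$\Omega_s=\{u^e:s\sqsubseteq u\}$ and the singletons $\{s^e\}$ ($s\in\ct$) are
clopen. The sets $\Omega(z^e)\cap\Omega_{z|k}$ form a neighborhood base at $z^e$.
A non-principal ultrafilter on $\Omega$ converges under $\pr$ to some $z\in\cs$ and
contains one of the sets $\Omega(z^e)$, so $\Omega$ is compact.

Let $\Omega'$ be the closed subspace of points with superscript in $\{-,+,0\}$, and
$\Omega''$ that of points with superscript in $\{-,+\}$. Thus $\Omega''$ is the
split Cantor set. It is hereditarily separable and its metrizable subspaces are
countable. These spaces are variants of those in \cite{ADK,AT}. For an analytic
$A\subseteq\cs$ we define five quotients.
\[
\begin{array}{c|c|c|c}
 &\text{quotient of}&\text{identify for all }z&\text{identify for }z\notin A\\ \hline
\kk_1(A)&\Omega''& &z^-\sim z^+\\
\kk_2(A)&\Omega'&z^-\sim z^+&z^0\sim z^-\\
\kk_3(A)&\Omega'& &z^0\sim z^-\\
\kk_4(A)&\Omega&z^-\sim z^+&z^0\sim z^1\\
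\kk_5(A)&\Omega& &z^0\sim z^1
\end{array}
\]
We keep the notation $u^e$ and $\pr$ in the quotients.

\begin{lem}\label{basic}
Each $\kk_i(A)$ is homeomorphic to a first countable separable Rosenthal compact.
Every continuous map from $\kk_i(A)$ into a metric space is constant on all but
countably many fibers.
\end{lem}

\begin{proof}
For $J\subseteq\{-,+,0,1\}$ let $\Omega(z,J)=\bigcup_{e\in J}\Omega(z^e)$. The set
$A_J$ of those $z$ for which the trace of $\Omega(z,J)$ is saturated under the
identifications is $\varnothing$, $A$ or $\cs$. The clopen sets $\Omega(z,J)$ with
$z\in A_J$, together with the countably many sets $\Omega_s$ and $\{s^e\}$,
separate the points of $\kk_i(A)$. For a fixed point $\omega$, the function
$z\mapsto\chi_{\Omega(z,J)}(\omega)$ is locally constant off $\pr(\omega)$, so it is
Baire-1. Parametrizing each non-empty $A_J$ continuously by $\nn^\nn$, we obtain an
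embedding of $\kk_i(A)$ into the Baire-1 functions on a Polish space. The points
over finite or eventually constant sequences are dense. The fibers are finite
$G_\delta$ sets, so the space is first countable.

If $z_n\to z$ strictly monotonically, then every neighborhood of $z^-$, or every
neighborhood of $z^+$, contains almost all the fibers over the $z_n$. So, given a
continuous map into a metric space and $\varepsilon>0$, only finitely many fibers
over $\cs$ have an image of diameter greater than $\varepsilon$.
\end{proof}

\begin{lem}\label{red}
Suppose that $\kk_i(A)$ embeds into a Rosenthal compact $\kk$. Then there are
one-to-one Borel families $(g_z)_{z\in\cs}$, $(h_z)_{z\in\cs}$ in $\kk$ with
$[g=h]=\cs\setminus A$. If $\ff$ is dense in $\kk$, then $\cs\setminus A$ is Borel
reducible to $\lbf$.
\end{lem}

\begin{proof}
Let $g_z,h_z$ be the images of the two points in the last column of the table.
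These are Borel families, because $z^-,z^+,z^0,z^1$ are the limits of
$((z|k)0^\infty)^-$, $((z|k)1^\infty)^+$, $(z|k)^0$, $(z|k)^1$ respectively. For the
last assertion we may assume, by \cite[Theorem B(1)]{Do}, that $\kk$ is first
countable. We may also disregard the countably many eventually constant $z$. For the
other $z$ the points $g_z,h_z$ are not isolated. So Lemma \ref{ext} gives Borel maps
$c,d$ with $g_z=f_{c(z)}$, $h_z=f_{d(z)}$, and $z\mapsto c(z)\cup d(z)$ is a
reduction.
\end{proof}

\begin{prop}\label{min}
If $A$ is analytic and not Borel, then none of the spaces
$\kk_0,\kk_1(A),\dots,\kk_5(A)$ embeds into another one.
\end{prop}

\begin{proof}
We drop $A$ from the notation. The space $\kk_0$ is the only scattered one and the
only one which is not first countable. The space $\kk_1$ is hereditarily separable,
whereas $\kk_2,\dots,\kk_5$ contain the uncountable discrete set $\{z^0:z\in A\}$.

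An embedding maps the perfect kernel into the perfect kernel. The kernels of
$\kk_2,\kk_4$ are Cantor sets. Those of $\kk_3,\kk_5$ are $\Omega''$ without its
isolated points. The kernel of $\kk_1$ is co-countable in $\kk_1$. It is not
metrizable, by Lemma \ref{basic} and Tietze's theorem, and its points over
$\cs\setminus A$ form an uncountable metrizable subspace. This leaves only
embeddings between $\kk_2$ and $\kk_4$, and between $\kk_3$ and $\kk_5$.

By Lemma \ref{basic}, such an embedding $\Psi$ maps all but countably many fibers
into fibers. Counting the points over $z\in A$ excludes $\kk_4\to\kk_2$ and
$\kk_5\to\kk_3$. In the two other cases, for all but countably many $z$ the fiber
over $z$ is mapped into the fiber over some $w\in\cs$, and $\{z^-,z^+\}$ is mapped
onto $\{w^-,w^+\}$. So, with countably many exceptions, $z\in A$ if and only if
$\Psi(z^0)$ has superscript $0$ or $1$. Now $\Psi(z^0)$ is the limit of the
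one-to-one sequence $\Psi((z|k)^0)$. It has superscript $0$ or $1$ if and only if the
sequences $\pr\,\Psi((z|k)^0)$ are eventually finite and pairwise comparable. This is
a Borel condition on $z$, a contradiction.
\end{proof}

\section{A basis result}

\subsection{Homogeneous Cantor sets with prescribed trace}

The following is a version of Mycielski's theorem in which the trace of a complete
co-analytic set is prescribed. The idea of combining a uniform choice of Cantor sets
with a fixed point argument comes from Kechris \cite{Ke2}; see also
J. Pawlikowski \cite{Pa}. We write $\varphi_y(w)=\varphi(y,w)$.

\begin{prop}\label{myc}
Let $B$ be a $\PB^1_1$-complete subset of a Polish space $Z$. There is a continuous
map $\varphi:\cs\times\cs\to Z$ with the following properties.

\textup{(a)} For every $\PB^1_1$ set $G\subseteq\cs\times\cs$ there is $y$ with
$\varphi_y^{-1}(B)=G_y$.

\textup{(b)} Let $A\subseteq\cs$ be analytic and $\gamma:Z\to\nn^\nn$ Borel. Let
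$R_{k,m}\subseteq(\cs)^3$ be Borel sets, increasing in $m$, and
$R_k=\bigcup_mR_{k,m}$. Suppose that for each $y$ there is a non-empty open
$O_y\subseteq\cs$ such that $(R_k)_y$ is non-meager in $V\times V$ for all $k$ and
all non-empty open $V\subseteq O_y$. Then there are $y\in\cs$, a continuous injection
$\theta:\cs\to\cs$ and integers $m_0<m_1<\dots$ such that
\begin{enumerate}
\item[(i)] $\varphi_y(\theta(z))\in B$ if and only if $z\notin A$;
\item[(ii)] $(y,\theta(z),\theta(z'))\in R_{k,m_{k+1}}$ whenever $z<z'$ split at
level $k$;
\item[(iii)] $\gamma(\varphi_y(\theta(z)))(m_k)$ depends only on $z|k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal U\subseteq\cs\times(\cs)^2$ be a universal $\PB^1_1$ set, and let
$\varphi$ reduce $\{(y,w):(y,y,w)\in\mathcal U\}$ continuously to $B$. Any $y$ with
$G=\mathcal U_y$ satisfies (a).

For (b), consider the countable list of Borel sets consisting of the $R_{k,m}$ and
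the sets $\{(y,w,w'):\gamma(\varphi_y(w))(m)=n\}$. Let $E$ be the set of $(y,w,w')$
such that, for some $S$ in the list, $S_y$ is comeager in a neighborhood of $(w,w')$
but does not contain $(w,w')$. Then $E$ is Borel and each $E_y$ is meager. By Theorem
\ref{bh}, $E$ is covered by an increasing sequence of Borel sets $E_k$ whose sections
$(E_k)_y$ are closed and nowhere dense.

For each $y$ we choose integers $0=m_0<m_1<\dots$ and basic open sets $U_s$
($s\in\ct$). We require that $U_\varnothing$ has the property assumed of $O_y$ and
that, for $|s|=k$:
\begin{enumerate}
\item[(C1)] $U_{s0},U_{s1}$ are disjoint subsets of $U_s$, and $(R_{k,m_{k+1}})_y$ is
comeager in $U_{s0}\times U_{s1}$;
\item[(C2)] $w\mapsto\gamma(\varphi_y(w))(m_k)$ is constant on a comeager subset of
$U_s$;
\item[(C3)] $U_s\times U_t$ is disjoint from $(E_k)_y$ for all $t\neq s$ of length $k$.
\end{enumerate}
To pass from level $k$ to level $k+1$, take $m_{k+1}>m_k$ so large that
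$(R_{k,m_{k+1}})_y$ is non-meager in each $U_s\times U_s$. Choose sets satisfying
(C1), and shrink them finitely many times to get (C2) and (C3). At each level there
are countably many possible choices, and the requirements are Borel in $y$. We always
make the first admissible choice in a fixed enumeration.

Let $\theta_y(z)$ be the point of $\bigcap_kU_{z|k}$. Each $\theta_y$ is a continuous
injection, and $(y,z)\mapsto(y,\theta_y(z))$ is a Borel injection. By (C3), no pair of
distinct points in the range of $\theta_y$ lies in $E_y$. Hence (C1) and (C2) give
(ii) and (iii), for every $y$. Finally, $G=\{(y,\theta_y(z)):y\in\cs,\ z\notin A\}$ is
$\PB^1_1$, being the image of a $\PB^1_1$ set under a Borel injection. If $y$ is given
by (a), then $\theta=\theta_y$ satisfies (i) as well.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Assume analytic determinacy. Let $\kk$ be a first countable separable Rosenthal
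compact which fails the conditions of Theorem A. Then there is $i\in\{1,\dots,5\}$
such that $\kk_i(A)$ embeds into $\kk$ for every non-Borel analytic $A\subseteq\cs$.
\end{thm}

\begin{proof}
Determinacy is used only to apply Proposition \ref{myc} to non-Borel $\PB^1_1$ sets.
When the ambient space is a Borel set, we give it a finer Polish topology with the
same Borel sets. Fix a one-to-one enumeration $\ff$ of a countable dense set
$D\subseteq\kk$.
\medskip

\noindent\textsc{Claim 1.} \textit{There are Borel families $(g_z)_{z\in\cs}$ and
$(h_z)_{z\in\cs}$ in $\kk$ such that $[g=h]$ is not Borel and the following hold. If
$z$ has infinitely many $1$'s, then $g_w$ and $h_w$ have a common limit $l_z$ as
$w\to z$, $w<z$. If $z$ has infinitely many $0$'s, then they have a common limit $r_z$
as $w\to z$, $w>z$.}
\medskip

\noindent\textit{Proof of the claim.} Let $C\subseteq\lbf$ be Borel and cofinal. By
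Theorem A, the set $\{(c,d)\in C\times C:f_c=f_d\}$ is not Borel. Let $\varphi$ be the
map given for it by Proposition \ref{myc}. Consider the sequence $q_{(a,b)}=(f_a,f_b)$,
indexed by $\nn^2$, in the Rosenthal compact $\kk\times\kk$. If $\varphi(y,w)=(c,d)$,
put
\[ M(y,w)=\{(c_j,d_j):j\in\nn\},\qquad p(y,w)=(f_c,f_d). \]
Thus $(q_n)_n$ converges to $p(y,w)$ along $M(y,w)$.

Let $\HH^+_{y,w}$ consist of all $N\subseteq\nn^2$ such that
$\{w':M(y,w')\cap N\text{ is infinite}\}$ is non-meager in every neighborhood of $w$.
This is a Borel family of coideals. Let $N^+_k(y,w)$ be given by Lemma \ref{bis}, and
put
\[ R^+_k=\{(y,w,w'):M(y,w')\cap N^+_k(y,w)\text{ is infinite}\}. \]
These sets decrease with $k$. By the Kuratowski--Ulam theorem, $(R^+_k)_y$ is
non-meager in $V\times V$ for every non-empty open $V$.

Let $\Gamma$ be the Borel set of $(y,w')$ such that, for all $k$ and $j$, the set
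$\{w:(y,w,w')\in R_k^+\}$ is non-meager in $V_{w'|j}$. Each $\Gamma_y$ is comeager.
Otherwise, for some $k,j$, this condition would fail for comeager many $w'$ in some
$V_t$ with $|t|\geq j$, and $(R^+_k)_y$ would be meager in $V_t\times V_t$.

For $(y,w')\in\Gamma$ let $\HH^-_{y,w'}$ consist of all $N$ such that, for every $k$,
the set
\[ \{w:(y,w,w')\in R_k^+\text{ and }M(y,w)\cap N\text{ is infinite}\} \]
is non-meager in every neighborhood of $w'$. This is again a Borel family of coideals.
Let $N^-_k(y,w')$ be given by Lemma \ref{bis}, and put
\[ R_k=\{(y,w,w')\in R^+_k:(y,w')\in\Gamma\text{ and }M(y,w)\cap N^-_k(y,w')
\text{ is infinite}\}. \]
By the Kuratowski--Ulam theorem, $(R_k)_y$ is non-meager in every $V\times V$.

Apply Proposition \ref{myc}(b) with $R_{k,m}=R_k$, a constant $\gamma$, and a non-Borel
analytic set with dense complement. Put $(g_z,h_z)=p(y,\theta(z))$. Then $[g=h]$ is
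dense and not Borel. If $z<z'$ split at level $k$, then
\[ (g_{z'},h_{z'})\in\overline{\{q_n:n\in N^+_k(y,\theta(z))\}},\qquad
(g_z,h_z)\in\overline{\{q_n:n\in N^-_k(y,\theta(z'))\}}. \]
The sets $N_k^\pm$ converge and $\kk\times\kk$ is regular, so $z\mapsto(g_z,h_z)$ has
one-sided limits. They lie on the diagonal because $[g=h]$ is dense. \hfill$\lozenge$
\medskip

The families $l,r$ are Borel. Let $F_z$ be the set of those of $l_z,r_z,g_z,h_z$ which
are defined. By regularity we have:
\begin{enumerate}
\item[(P1)] Every neighborhood of $l_z$ contains $F_w$ for all $w<z$ close enough to
$z$. The same holds for $r_z$ and $w>z$.
\end{enumerate}
As in Lemma \ref{basic}, it follows that for each $x\in X$ the members of $F_z$ agree
at $x$ for all but countably many $z$. By first countability we get:
\begin{enumerate}
\item[(P2)] For each $p\in\kk$, there are only countably many $z$ with
$p\in F_z\neq\{p\}$.
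\end{enumerate}
By (P1), the set of all the points $l_z,r_z$ is a continuous image of a closed subspace
of $\Omega''$. So it is a Rosenthal compact with no uncountable discrete subspace. By a
theorem of Todor\v{c}evi\'c \cite{To}, such a compact is an at most two-to-one
continuous preimage of a compact metric space. Hence there is a countable $Q\subseteq X$
on which no three of its members agree.

Let $Z_0$ be the Borel set of all $z$, not eventually constant, such that
$F_z\cap D=\varnothing$ and all members of $F_z$ have the same restriction to $Q$. Call
this restriction $\pi(z)$. By (P2), $g_z=h_z$ for all but countably many $z\notin Z_0$.
So $[g=h]\cap Z_0$ is not Borel. On a level set of $\pi$ the family $l$ takes at most
two values, so (P2) also gives:
\begin{enumerate}
\item[(P3)] In each level set of $\pi$, the set $F_z$ is a singleton for all but
countably many $z$.
\end{enumerate}
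We let $l_z,r_z,g_z,h_z$ correspond to $z^-,z^+,z^0,z^1$. We are free to interchange $g$
and $h$. We may also interchange $l$ and $r$, by flipping all digits in $\cs$.
\medskip

\noindent\textsc{Claim 2.} \textit{After such interchanges there are $i$, a Borel set
$Z\subseteq Z_0$ and a non-Borel $\PB^1_1$ set $B\subseteq Z$ with the following
property. For $z\in Z$, the equalities among those of $l_z,r_z,g_z,h_z$ which correspond
to points of $\kk_i$ are exactly the ones generated by row $i$ of the table, with
``$z\in B$'' in place of ``$z\notin A$''.}
\medskip

\noindent\textit{Proof of the claim.} We work inside $Z_0$. If $[l=r]$ is not Borel,
take it as $B$, with $i=1$. Otherwise let $Z$ be one of the Borel sets $[l=r]$,
$[l\neq r]$ on which $[g=h]$ is not Borel, and work inside $Z$.

Suppose that $[g=l]$, $[g=r]$, $[h=l]$ and $[h=r]$ are all Borel. Then $[g=h]$ is Borel
on their union. Remove this union from $Z$ and let $B=[g=h]$. The claim holds with $i=4$
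or $i=5$.

In the remaining case we may assume that $B=[g=l]$ is not Borel. If $l=r$ on $Z$, take
$i=2$. If $l\neq r$ on $Z$, then the $\PB^1_1$ set $B'=[g=r]$ is disjoint from $B$. Fix a
non-Borel $\PB^1_1$ set $W\subseteq\cs$. Proposition \ref{myc}(a), applied to $B$, gives
$y$ with
\[ \varphi_y^{-1}(B)=W\cup\varphi_y^{-1}(B'). \]
As $B\cap B'=\varnothing$, this forces $\varphi_y^{-1}(B')=\varnothing$ and
$\varphi_y^{-1}(B)=W$. So the compact range of $\varphi_y$ misses $B'$, and $B$ is not
Borel on it. Replace $Z$ by this range and take $i=3$. \hfill$\lozenge$
\medskip

It remains to choose the images of the isolated points and to control the trace of $B$.
By Lemma \ref{ext} there are Borel maps $c,d:Z\to[\nn]$ with $f_{c(z)}=g_z$ and
$f_{d(z)}=h_z$. Choosing elements from the two sets alternately, we may assume that
$c(z)\cap d(z)=\varnothing$. Put $I(z)=c(z)\cup d(z)$. For $z\in Z$ define
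\[ N\in\GG^-_z\Leftrightarrow\exists j\ \forall w\in Z\ \big(w<z\ \wedge\ w|j=z|j
\Rightarrow I(w)\subseteq^*N\big), \]
and define $\GG^+_z$ in the same way with $w>z$. These are co-analytic families of
(possibly improper) filters. By (P1), $\NN(l_z)\subseteq\GG^-_z$ and
$\NN(r_z)\subseteq\GG^+_z$. Lemma \ref{int} gives Borel maps
$z\mapsto M^\pm_k(z)\in\GG^\pm_z$, which we may take decreasing in $k$. Every member of
$\NN(l_z)$ contains some $M^-_k(z)$, and every member of $\NN(r_z)$ contains some
$M^+_k(z)$.

Let $S_{k,m}$ be the Borel set of pairs $(w,z)\in Z^2$ such that $w<z$,
$\pi(w)\neq\pi(z)$ and, for all $j\geq m$,
\begin{equation}\label{S}
c(w)_j,\,d(w)_j\in M^-_k(z)\setminus I(z)\qquad\text{and}\qquad
c(z)_j,\,d(z)_j\in M^+_k(w).
\end{equation}
Fix a non-Borel analytic $A\subseteq\cs$.
\medskip

\noindent\textsc{Claim 3.} \textit{There are a continuous $\psi:\cs\to Z$ and integers
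$m_0<m_1<\dots$ such that $\psi^{-1}(B)=\cs\setminus A$, the numbers $c(\psi(z))_{m_k}$ and
$d(\psi(z))_{m_k}$ depend only on $z|k$, and $(\psi(z),\psi(z'))\in S_{k,m_{k+1}}$ whenever
$z<z'$ split at level $k$.}
\medskip

\noindent\textit{Proof of the claim.} First observe that, for each $k$, every uncountable
$P\subseteq Z$ on which $\pi$ is one-to-one contains a pair from $\bigcup_mS_{k,m}$.
Indeed, for each $z\in P$ choose $j$ witnessing both $M_k^-(z)\in\GG^-_z$ and
$M^+_k(z)\in\GG^+_z$. Some two points $w<z$ of $P$ have the same $j$ and satisfy
$w|j=z|j$. Since $F_w\cap F_z=\varnothing$, the set $I(w)\cap I(z)$ is finite. So
$(w,z)\in S_{k,m}$ for large $m$.

Let $\varphi$ be given by Proposition \ref{myc} for $B\subseteq Z$, and let
\[ \Delta_y=\{(w,w'):\pi(\varphi_y(w))=\pi(\varphi_y(w'))\}. \]
If $\Delta_y$ is non-meager, put $(R_{k,m})_y=\Delta_y$. In this case $\pi\circ\varphi_y$
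is constant on a comeager subset of some non-empty open set $O_y$. If $\Delta_y$ is
meager, put $(R_{k,m})_y=(\varphi_y\times\varphi_y)^{-1}(S_{k,m})$ and $O_y=\cs$. Suppose,
in this case, that $(R_k)_y$ were meager in some $V\times V$. Mycielski's theorem
\cite[19.1]{Ke} would give a Cantor subset of $V$ with no pair of distinct points in
$(R_k)_y\cup\Delta_y$. Its image under $\varphi_y$ would contradict the observation above.

So Proposition \ref{myc}(b) applies, with $\gamma(z)(j)$ coding the pair
$(c(z)_j,d(z)_j)$. Let $\psi=\varphi_y\circ\theta$. If $\Delta_y$ were non-meager, the
range of $\psi$ would lie in one level set of $\pi$. By (P3), $B$ is Borel on this level
set, so $A$ would be Borel. Thus $\Delta_y$ is meager and $\psi$ is as required.
\hfill$\lozenge$
\medskip

Note that $\psi$ is strictly increasing. Define $\Phi:\Omega\to\kk$ by sending
$z^-,z^+,z^0,z^1$ to $l_{\psi(z)},r_{\psi(z)},g_{\psi(z)},h_{\psi(z)}$ respectively, and by
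\[ \Phi((z|k)^0)=f_{c(\psi(z))_{m_k}},\qquad\Phi((z|k)^1)=f_{d(\psi(z))_{m_k}}. \]
Clearly $\Phi$ is continuous at $z^0$ and $z^1$. Let $U$ be a neighborhood of
$\Phi(z^-)$, and let $u<z$ split at level $k$. If $u\in\cs$ and $k$ is large, then
$\Phi(u^e)\in U$ by (P1) and the continuity of $\psi$. If $u$ is finite, then
$m_{|u|}\geq m_{k+1}$. So \eqref{S} gives $\Phi(u^e)=f_n$ with $n\in M^-_k(\psi(z))$, and
again $\Phi(u^e)\in U$ if $k$ is large. Thus $\Phi$ is continuous at $z^-$, and similarly
at $z^+$.

The map $\Phi$ is one-to-one on $\ct\times\{0,1\}$. For comparable nodes this holds because
$c(\psi(z))\cap d(\psi(z))=\varnothing$ and the $m_k$ increase. For incomparable nodes it
follows from \eqref{S}. These points are sent into $D$, and all other points are sent
outside $D$. Distinct fibers over $\cs$ have disjoint images, since $\pi\circ\psi$ is
one-to-one. By Claim 2 and $\psi^{-1}(B)=\cs\setminus A$, the restriction of $\Phi$ to the
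space in row $i$ of the table therefore makes exactly the identifications which define
$\kk_i(A)$. By compactness, it induces an embedding of $\kk_i(A)$ into $\kk$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem C]
If $\kk$ contains one of the six spaces, then $\lbf$ is $\PB^1_1$-complete, by
\cite[Theorem B(1)]{Do} and Lemma \ref{red}. This needs no determinacy, and it gives
(2)$\Rightarrow$(3). Together with Theorem \ref{main} and the result of \cite{ADK} on
$\kk_0$ quoted in the introduction, it gives (1)$\Rightarrow$(2).

Assume (3) and let $A'\subseteq\cs$ be analytic and not Borel. Let $(\omega_n)_n$ be dense
in $\Omega''$ and let $\ff$ be its image in $\kk_1(A')$. By Lemma \ref{red} the set $\lbf$
is not Borel, so it is complete. Split $[\nn]$ into three Borel pieces. If
$(\pr(\omega_n))_{n\in L}$ diverges, then $L\notin\lbf$. If it converges to $z(L)$ and
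$(\omega_n)_{n\in L}$ lies eventually in one of $\Omega(z(L)^-)$, $\Omega(z(L)^+)$, then
$L\in\lbf$. On the remaining piece, $L\in\lbf$ if and only if $z(L)\notin A'$. So $\lbf$ is
Borel reducible to $\cs\setminus A'$, which is therefore complete. By Harrington's theorem,
(1) holds.

The last assertion is Proposition \ref{min}.
\end{proof}

\begin{proof}[Proof of Proposition D]
We need an uncountable $\PB^1_1$ set $T\subseteq\cs\times\cs$ which has at most one point
on each vertical line and only countably many points on the graph of each Borel function.
Under $V=L$ the set $C_1=\{z:z\in L_{\omega_1^z}\}$ is $\Pi^1_1$ and uncountable
\cite{Ke1}. Each real $a$ is $\Delta^1_1(z)$ for all but countably many $z\in C_1$: if
$a\in L_\alpha$ with $\alpha<\omega_1$, this holds for all $z\in C_1\setminus L_\alpha$. By
Kleene's theorem there is an arithmetical set $P\subseteq\cs\times\cs$ such that each $P_z$
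is non-empty and has no $\Delta^1_1(z)$ member. Let $T$ be a $\PB^1_1$ uniformization of
$P\cap(C_1\times\cs)$. A Borel function coded by $a$ takes a $\Delta^1_1(a,z)$ value at $z$,
so $T$ is as required. In particular, $T$ is not Borel.

Let $\kk$ be the quotient of $\Omega'\times\Omega''$ obtained by collapsing each of the sets
$\{z^-\}\times\Omega''$ and $\{z^+\}\times\Omega''$ to a point, and by identifying $(z^0,w^-)$
with $(z^0,w^+)$ for $(z,w)\in T$. Its points are separated by the defining clopen sets of
the first factor together with the traces of
\[ \{s^0\}\times\Omega(w^-),\qquad\Omega(z^0)\times\Omega_t,\qquad
\Omega(z^0)\times\Omega(w^-)\ \text{ with }(z,w)\notin T. \]
As in Lemma \ref{basic}, $\kk$ is a separable Rosenthal compact. It maps onto $\Omega'$ with
first countable point-preimages, so it is first countable. The Borel families $(z^0,w^-)$ and
$(z^0,w^+)$ coincide exactly on $T$, so $\kk$ fails the conditions of Theorem A. The last
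paragraph of the proof of Lemma \ref{basic} also applies. Thus a continuous map from $\kk$
into a metric space is constant on the part of $\kk$ over $z$, for all but countably many $z$.

Suppose that $\kk_i(A)$ embeds into $\kk$, and let $(g_u)_{u\in\cs}$, $(h_u)_{u\in\cs}$ be the
families constructed in Lemma \ref{red}. Take a dense sequence in $\Omega'\times\Omega''$ in
which each term is repeated infinitely often. Apply Lemma \ref{ext} to its image in $\kk$, and
then the map $\sigma$ in $\Omega'\times\Omega''$. This lifts $g$ and $h$ to Borel families in
$\Omega'\times\Omega''$. The underlying sequences and the superscripts of the lifts are Borel
functions of $u$. Let $z(u),w(u)$ be the two sequences underlying the lift of $g_u$. Then
$[g=h]$ agrees with a Borel set outside
\[ E=\{u:g_u=(z^0,w^-)\text{ for some }(z,w)\in T\}. \]

Extend $\pr$ from the copy of $\kk_i(A)$ to a continuous map from $\kk$ into the Hilbert cube.
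This map separates the points $g_u$. Hence there is a countable set $Y\supseteq\ct$ such that
$u\mapsto z(u)$ is one-to-one on the Borel set $\{u:z(u)\notin Y\}$. The corresponding pairs
$(z(u),w(u))$ lie on the graph of a Borel function, so only countably many of these $u$ are in
$E$. Each $z\in Y$ accounts for at most one further element of $E$, because $g$ is one-to-one.
Thus $E$ is countable, and $A=\cs\setminus[g=h]$ is Borel.
\end{proof}

\begin{thebibliography}{ADK}

\bibitem[ADK]{ADK} S. A. Argyros, P. Dodos and V. Kanellopoulos, \textit{A classification of
separable Rosenthal compacta and its applications}, Dissertationes Math. 449 (2008);
arXiv:0805.2032.

\bibitem[AT]{AT} A. Avil\'es and S. Todor\v{c}evi\'c, \textit{Compact spaces of the first Baire
class that have open finite degree}, arXiv:1512.08363.

\bibitem[Bo]{Bo} J. Bourgain, \textit{On convergent sequences of continuous functions}, Bull.
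Soc. Math. Belg. 32 (1980), 235--249.

\bibitem[BFT]{BFT} J. Bourgain, D. H. Fremlin and M. Talagrand, \textit{Pointwise compact sets
of Baire-measurable functions}, Amer. J. Math. 100 (1978), 845--886.

\bibitem[De1]{De1} G. Debs, \textit{Effective properties in compact sets of Borel functions},
Mathematika 34 (1987), 64--68.

\bibitem[De2]{De2} G. Debs, \textit{Borel extractions of converging sequences in compact sets of
Borel functions}, J. Math. Anal. Appl. 350 (2009), 731--744.

\bibitem[Do]{Do} P. Dodos, \textit{Codings of separable compact subsets of the first Baire
class}, arXiv:0805.2026.

\bibitem[Ha]{Ha} L. Harrington, \textit{Analytic determinacy and $0^\#$}, J. Symbolic Logic 43
(1978), 685--693.

\bibitem[Ke]{Ke} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Grad. Texts in Math.
156, Springer, 1995.

\bibitem[Ke1]{Ke1} A. S. Kechris, \textit{The theory of countable analytical sets}, Trans. Amer.
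Math. Soc. 202 (1975), 259--297.

\bibitem[Ke2]{Ke2} A. S. Kechris, \textit{On the concept of $\PB^1_1$-completeness}, Proc. Amer.
Math. Soc. 125 (1997), 1811--1814.

\bibitem[Kr]{Kr} A. Krawczyk, \textit{On the Rosenthal compacta and analytic sets}, Proc. Amer.
Math. Soc. 115 (1992), 1095--1100.

\bibitem[Pa]{Pa} J. Pawlikowski, \textit{On the concept of analytic hardness}, Proc. Amer. Math.
Soc. 143 (2015), 1745--1747.

\bibitem[Ro]{Ro} H. P. Rosenthal, \textit{Point-wise compact subsets of the first Baire class},
Amer. J. Math. 99 (1977), 362--378.

\bibitem[To]{To} S. Todor\v{c}evi\'c, \textit{Compact subsets of the first Baire class}, J. Amer.
Math. Soc. 12 (1999), 1179--1212.

\end{thebibliography}

\end{document}
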